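\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Comment}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ep}{\mathrm{E}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\lmin}{\lambda_{\min}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{On the Conductance of Metropolis Random Walks\\ in Large Samples: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the main theorem of Belloni and
Chernozhukov, which bounds the conductance and the mixing time of a Metropolis
random walk whose target is an approximately normal posterior or
quasi-posterior, restricted to a ball. The theorem rests on a dimension-free
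iso-perimetric inequality for a truncated normal distribution. The usual proofs
of that inequality use localization, diffusion semigroups, or optimal transport.
We use an explicit map instead. It folds the exterior of the ball onto the
interior, does not increase distances in standardized coordinates, and at most
doubles the normal density. The truncation is thereby removed, and the rotation
argument of Maurey and Pisier supplies the inequality. The theorem follows under
its original hypotheses, with the same dependence on every parameter and with
explicit constants.
\end{abstract}

\section{Introduction}

Bayesian and quasi-Bayesian estimates are usually computed by running a
Metropolis random walk, and it matters how the required number of steps grows
with the parameter dimension $d$. Belloni and Chernozhukov \cite{BC} showed that
the growth is polynomial under the conditions that make the posterior
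asymptotically normal, even if the criterion function is discontinuous and
non-concave. Their main result \cite[Theorem 2]{BC} bounds the inverse
conductance by $O_p(d)$, and the number of steps from an $M$-warm start to
accuracy $\varepsilon$ by $O_p(d^2\ln(M/\varepsilon))$. The purpose of this paper
is to prove that result by elementary means.

To motivate the argument, suppose that the posterior is standard normal,
restricted to a ball of radius $R\ge\sqrt d$. What must be shown is that this
distribution has no bottleneck. Without the restriction there is a three-line
proof, in which two independent normal vectors are joined by an elliptic arc.
The arc may leave the ball, however. We bring it back by the inversion
$x\mapsto R^2x/\|x\|^2$. On the exterior of the ball this map shortens curves.
When $R^2\ge d$, it also carries the exterior normal mass to a measure that is
dominated by the interior normal mass. Thus the restriction costs only a factor
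of two.

For a general covariance matrix, the ball becomes an ellipsoid after
standardization. We will show that the ellipsoid has an inversion with the same
two properties, provided that $R^2$ is at least the trace of the covariance
matrix. This proviso is automatic, because the ball in \cite{BC} is assumed to
hold almost all of the normal mass.

Our analysis borrows several known ideas. The passage from iso-perimetry to
conductance is that of Lov\'asz and Simonovits \cite{LS}, and the passage from
conductance to convergence is Cheeger's inequality, in the form of Lawler and
Sokal \cite{LSo}. The rotation argument is due to Maurey and Pisier
\cite{Pisier}; see also Bobkov and Volzone \cite{BV}. Absorbing a bounded
perturbation of the density into the constant goes back to Holley and Stroock
\cite{HS}, and the use of a Lipschitz image of the normal distribution is
familiar from Caffarelli \cite{Caf}. Every inequality that we borrow from these
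works is proved below.

Reflection across a boundary is a classical way to extend Sobolev functions.
Brandolini et al.\ \cite{BCHT} use it for the normal measure, with
dimension-dependent constants. The closest work we know of is by Wang, Zhang and
Zhao \cite{WZZ} and Wang et al.\ \cite{WYZZZ}. They construct extension operators
for balls and ellipsoids under infinite-dimensional Gaussian measures, in
\cite{WYZZZ} by means of a reflection. We have not compared their constructions
with ours in detail, and we claim no priority for the reflection as such. Our
contribution is to show that one explicit reflection, with the constants $1$ and
$2$ of Lemma \ref{lem:fold}, can replace the whole geometric part of \cite{BC}.

Section \ref{sec:setup} records the conditions and reviews the earlier proofs.
Section \ref{sec:sampling} states and proves the theorem, and Section
\ref{sec:conclusion} concludes. The three lemmas are proved in the Appendix.

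\begin{remark}[Notation]
All objects may depend on the sample size $n$, and $d\to\infty$ as
$n\to\infty$. A prime denotes transposition, and $\|\cdot\|$ is the Euclidean
norm or the induced matrix norm. We write $\gamma$ for the standard normal
distribution on $\RR^d$, and $X,Y$ for independent draws from $\gamma$. All sets
are Borel. For $A\subseteq K$, we write $A^c=K\setminus A$.
\end{remark}

\section{The Framework and the Problem}\label{sec:setup}

Let $\ell$ be the localized likelihood or quasi-likelihood, a random function on
a parameter space in $\RR^d$. Let $J$ be a symmetric positive definite matrix
with smallest eigenvalue $\lmin$, and put $\mu=N(0,J^{-1})$. The following are
the parts of the conditions of \cite{BC} that we use. Their remaining
requirements, including the lower semi-continuity of $\ell$, are not needed.

\begin{itemize}
\item[\textbf{C.1}] The parameter space contains a closed ball $K=B(0,R)$ with
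$\mu(K)\to1$.

\item[\textbf{C.2}] The eigenvalues of $J$ lie in a fixed compact subset of
$(0,\infty)$, and there are $\epsilon_1,\epsilon_2>0$ such that
\[
\bigl|\ln\ell(u)+u'Ju/2\bigr|\le\epsilon_1+\epsilon_2\,u'Ju/2
\qquad\text{for all }u\in K.
\]

\item[\textbf{C.3}] With $\|K\|_J^2=\sup_{u\in K}u'Ju$, we have
$\epsilon_1=o_p(1)$ and $\epsilon_2\|K\|_J^2=o_p(1)$.
\end{itemize}

The target distribution on $K$ is $Q(A)=\int_A\ell\big/\int_K\ell$. Put
\[
\delta=\epsilon_1+\epsilon_2\|K\|_J^2/2 .
\]
By C.2 there is a number $a>0$ such that
\begin{equation}\label{eq:Qmu}
a\,\mu(A)\le Q(A)\le a\,e^{2\delta}\mu(A)\qquad\text{for all }A\subseteq K .
\end{equation}
This is all that we will use about $\ell$.

\medskip
\noindent\textbf{The Problem.} We need a lower bound, free of the dimension, on
the $Q$-measure of any set that separates $K$ into two distant parts. In
\cite{BC} the localization lemma \cite{KLS} reduces this question to weighted
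line segments. The density on each segment is then replaced by a log-concave
envelope, following ideas of Applegate and Kannan \cite{AK}, and a
one-dimensional inequality of Kannan and Li \cite{KL} finishes the argument.

The shortest route known to us from the later literature uses (\ref{eq:Qmu}) to
pass from $Q$ to $\mu$ restricted to $K$, quotes the iso-perimetric inequality
for strongly log-concave measures, and concludes as in Andrieu et al.\
\cite{ALPW}. The difficulty then lies in the quoted inequality. It is proved by
localization \cite{CV}, by semigroup methods \cite{BL}, or from Caffarelli's
contraction theorem \cite{Caf,CP}. A recent method of Andrieu and Power
\cite{AP} avoids iso-perimetry. It takes a Poincar\'e inequality for the target
as an input, requires a comparison with a smoothing kernel, and bounds the
spectral gap rather than the conductance. By contrast, the only outside facts
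used below are calculus, the almost everywhere differentiability of Lipschitz
functions, and the central limit theorem.

\section{The complexity of sampling}\label{sec:sampling}

\subsection{Definitions and Main Result}

Let $P_u$ be the distribution of one step of the Metropolis walk from $u\in K$.
The Metropolis filter makes the kernel $P$ reversible with respect to $Q$, and
the proof applies to any kernel with this property. The ergodic flow and the
global conductance are
\[
\Phi(A)=\int_AP_u(A^c)\,dQ(u),\qquad
\phi=\inf_{0<Q(A)<1}\frac{\Phi(A)}{\min\{Q(A),Q(A^c)\}} .
\]
Reversibility gives $\Phi(A)=\Phi(A^c)$. Let $Q_t$ be the distribution after $t$
steps from $Q_0$. We call $Q_0$ $M$-warm if $Q_0(A)\le MQ(A)$ for all $A$, and we
write $\|Q_t-Q\|_{TV}=\sup_A|Q_t(A)-Q(A)|$. The conditions that \cite{BC} places
on the walk are these.

\begin{itemize}
\item[\textbf{D.1}] For some $h_n,c_n>0$, we have $\|P_u-P_v\|_{TV}<1-c_n$
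whenever $u,v\in K$ and $\|u-v\|\le h_n$.

\item[\textbf{D.2}] These numbers satisfy
$1/(c_n\min\{h_n\sqrt{\lmin},1\})=O_p(d)$.
\end{itemize}

The following is Theorem 2 of \cite{BC}, with the constants made explicit.

\begin{theorem}[Complexity of Sampling]\label{thm:main}
Assume C.1, C.2 and D.1. For all sufficiently large $n$,
\begin{equation}\label{eq:cond}
\frac1\phi\;\le\;\kappa:=
\frac{27\,e^{2(\epsilon_1+\epsilon_2\|K\|_J^2/2)}}{c_n\min\{h_n\sqrt{\lmin},1\}} .
\end{equation}
Moreover, if $Q_0$ is $M$-warm and $0<\varepsilon<1$, then
$\|Q_t-Q\|_{TV}\le\varepsilon$ for all
\begin{equation}\label{eq:steps}
t\ge N_\varepsilon:=\lfloor4\kappa^2\ln(M/\varepsilon)\rfloor .
\end{equation}
If C.3 and D.2 also hold, then $1/\phi=O_p(d)$ and
$N_\varepsilon=O_p(d^2\ln(M/\varepsilon))$.
\end{theorem}

\subsection{Proof of the Main Result}

\subsubsection{Outline of the Proof}

Folding produces a Lipschitz image of $\gamma$ that is supported on $K$ and is
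comparable to $Q$. The rotation inequality for $\gamma$ then gives an
iso-perimetric inequality for $Q$. We apply it to the set of points from which
the walk has a substantial chance of crossing between $A$ and $A^c$. By D.1 this
set separates $K$ into two distant parts, and by Markov's inequality its measure
is controlled by $\Phi(A)$. This bounds the conductance, and Cheeger's inequality
then bounds the number of steps.

\subsubsection{An Iso-perimetric Inequality by Folding}

The first lemma contains the geometric idea of the paper.

\begin{lemma}[Folding]\label{lem:fold}
Let $\Sigma$ be symmetric positive definite, let $R^2\ge\tr\Sigma$, and put
$\El=\{x:x'\Sigma x\le R^2\}$. There is a $1$-Lipschitz map $T:\RR^d\to\El$ such
that
\[
\gamma(A)\le\gamma(T^{-1}A)\le2\gamma(A)\qquad\text{for all }A\subseteq\El .
\]
\end{lemma}

The map is the identity on $\El$. Outside $\El$ it is given by
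\begin{equation}\label{eq:T}
T(e^{t\Sigma}p)=e^{-t\Sigma}p,\qquad p\in\partial\El,\quad t>0 .
\end{equation}
For $\Sigma=I$ this is the inversion described in the Introduction. The second
lemma is classical and concerns the unrestricted normal distribution.

\begin{lemma}[Maurey--Pisier]\label{lem:rot}
Every Lipschitz function $G:\RR^d\to\RR$ satisfies
\[
\Ep|G(X)-G(Y)|\le\sqrt{\pi/2}\;\Ep\|\nabla G(X)\| .
\]
\end{lemma}

Together they give the inequality that we need.

\begin{corollary}[Iso-perimetric Inequality]\label{cor:iso}
Assume (\ref{eq:Qmu}) and $R^2\ge\tr J^{-1}$. Let $A,B\subseteq K$ and $h>0$ be
such that $\|u-v\|\ge h$ for all $u\in A\setminus B$ and $v\in A^c\setminus B$.
Then
\[
\min\{Q(A),Q(A^c)\}\le
2e^{2\delta}\left(2+\frac{\sqrt{\pi/2}}{h\sqrt{\lmin}}\right)Q(B).
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:fold} with $\Sigma=J^{-1}$, so that $\El=J^{1/2}K$. The map
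$\Psi=J^{-1/2}T$ sends $\RR^d$ into $K$ and is $\lmin^{-1/2}$-Lipschitz. The
distribution $\nu$ of $\Psi(X)$ satisfies $\mu\le\nu\le2\mu$ on $K$. By
(\ref{eq:Qmu}),
\begin{equation}\label{eq:Qnu}
(a/2)\,\nu\le Q\le a\,e^{2\delta}\nu .
\end{equation}

Put $F(u)=\min\{1,\dist(u,A^c\setminus B)/h\}$, with $F=1$ if $A^c\setminus B$ is
empty. Then $0\le F\le1$, and $F=1_A$ on $K\setminus B$. The function
$G=F\circ\Psi$ is Lipschitz with constant $L=1/(h\sqrt{\lmin})$. If
$\Psi(x)\notin B$, then $G(x)\in\{0,1\}$ is an extreme value of $G$, so
$\nabla G(x)$ vanishes if it exists. Hence $\Ep\|\nabla G(X)\|\le L\nu(B)$, and
Lemma \ref{lem:rot} gives
\begin{align*}
\min\{\nu(A),\nu(A^c)\}&\le2\nu(A)\nu(A^c)
=\Ep\bigl|1_A(\Psi(X))-1_A(\Psi(Y))\bigr|\\
&\le2\nu(B)+\Ep|G(X)-G(Y)|\le\bigl(2+\sqrt{\pi/2}\,L\bigr)\nu(B).
\end{align*}
Now use (\ref{eq:Qnu}) on both sides.
\end{proof}

For the number of steps we use the following standard fact. The inner product
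and the norm are those of $L^2(Q)$.

\begin{lemma}[Cheeger's Inequality]\label{lem:cheeger}
If a $Q$-reversible kernel $P$ has conductance $\phi$, then
$\langle g,Pg\rangle\le(1-\phi^2/2)\|g\|_2^2$ for every $g\in L^2(Q)$ with mean
zero.
\end{lemma}

\subsubsection{Proof of Theorem \ref{thm:main}}

\emph{Step 1. The radius.} Let $\sigma_1,\dots,\sigma_d$ be the eigenvalues of
$J^{-1}$. Condition C.1 says that $\Pr(\sum_i\sigma_iX_i^2\le R^2)\to1$. The
$\sigma_i$ are bounded above and away from zero, so Lyapunov's central limit
theorem gives $\Pr(\sum_i\sigma_iX_i^2\le\sum_i\sigma_i)\to1/2$. Therefore
$R^2\ge\tr J^{-1}$ for all large $n$. Fix such an $n$, and fix the data.

\medskip
\emph{Step 2. The conductance.} Given $A\subseteq K$, let
\[
B=\{u\in K:\ |P_u(A)-1_A(u)|\ge c_n/2\}.
\]
We have $\int|P_u(A)-1_A(u)|\,dQ(u)=\Phi(A)+\Phi(A^c)=2\Phi(A)$, so Markov's
inequality gives $Q(B)\le4\Phi(A)/c_n$. If $u\in A\setminus B$ and
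$v\in A^c\setminus B$, then $P_u(A)-P_v(A)>1-c_n$, and D.1 forces
$\|u-v\|>h_n$. By Corollary \ref{cor:iso},
\[
\min\{Q(A),Q(A^c)\}\le
\frac{8e^{2\delta}}{c_n}\left(2+\frac{\sqrt{\pi/2}}{h_n\sqrt{\lmin}}\right)\Phi(A)
\le\kappa\,\Phi(A),
\]
because $8(2+\sqrt{\pi/2})<27$. This proves (\ref{eq:cond}).

\medskip
\emph{Step 3. The number of steps.} The two-step kernel $P^2$ is reversible. It
also satisfies D.1, since a further step cannot increase total variation
distance. By Step 2 its conductance is at least $1/\kappa$. Lemma
\ref{lem:cheeger}, applied to $P^2$, gives for every $g$ with mean zero
\[
\|Pg\|_2^2=\langle g,P^2g\rangle\le e^{-1/(2\kappa^2)}\|g\|_2^2 .
\]
Take $g=dQ_0/dQ-1$. Then $\|g\|_2^2\le M$, and $dQ_t/dQ-1=P^tg$ by reversibility.
Each $P^tg$ has mean zero, so
\[
\|Q_t-Q\|_{TV}\le\tfrac12\|P^tg\|_2\le\tfrac12\sqrt M\,e^{-t/(4\kappa^2)} .
\]
Since $\kappa\ge1$ and $M\ge1$, for $t\ge N_\varepsilon$ the right side is at most
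$\frac12e^{1/4}\varepsilon/\sqrt M\le\varepsilon$. This proves (\ref{eq:steps}).

\medskip
\emph{Step 4. The rates.} Under C.3 we have $e^{2\delta}=O_p(1)$, and D.2 then
gives $\kappa=O_p(d)$. The last two assertions follow. \qed

\medskip
The two comments below are not needed for the proof.

\begin{remark}[Laziness]
In \cite{BC} the number of steps is obtained from a convergence theorem of
\cite{LS}, which is formulated for lazy chains. Passing to $P^2$, a standard
device (cf.\ Fill \cite{Fill}), lets Step 3 cover the walk exactly as it is
defined in \cite{BC}, with no laziness assumption.
\end{remark}

\begin{remark}[Finite samples]
Steps 2 and 3 are valid whenever $R^2\ge\tr J^{-1}$. This holds for every $n$
with the choice $R=C\sqrt{d/\lmin}$, $C>1$, used in \cite{BC}. It also holds
whenever $\mu(K)>59/60$, whatever the dimension and the eigenvalues of $J$.
Indeed, $W=\sum_i\sigma_i(X_i^2-1)$ has mean zero and
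\[
\Ep W^4=48\sum_i\sigma_i^4+12\Bigl(\sum_i\sigma_i^2\Bigr)^2\le15(\Ep W^2)^2 .
\]
H\"older's inequality $(\Ep W^2)^3\le(\Ep|W|)^2\,\Ep W^4$ and the Cauchy--Schwarz
inequality then give
\[
\Ep W^2\le15(\Ep|W|)^2=60(\Ep W^+)^2\le60\Pr(W>0)\,\Ep W^2 .
\]
So $R^2<\tr J^{-1}$ would imply $1-\mu(K)\ge\Pr(W>0)\ge1/60$. Thus no dependence
on the spectrum of $J$ is hidden in the words ``sufficiently large $n$''.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have proved the sampling theorem of \cite{BC} from one reflection and one
rotation. The simplification comes from a hypothesis that the usual
iso-perimetric arguments leave unused: $K$ is a centered ball that carries most
of the normal mass. For the same reason, our method does not recover the
iso-perimetric inequalities for arbitrary convex supports or for general
log-$\beta$-concave factors. The theorem requires neither.

\appendix

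\section{Proofs of the Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:fold}]
For $x\ne0$, the function $t\mapsto x'\Sigma e^{-2t\Sigma}x$ has a strictly
negative derivative and decreases from $\infty$ to $0$. So $x=e^{t\Sigma}p$ for a
unique pair $(t,p)\in\RR\times\partial\El$, and this pair depends smoothly on $x$
by the implicit function theorem. We have $t>0$ exactly when $x\notin\El$. Hence
(\ref{eq:T}), together with $T(x)=x$ on $\El$, defines a continuous map
$T:\RR^d\to\El$ that is smooth and injective outside $\El$.

Let $x=e^{t\Sigma}p$ with $t>0$. Differentiating in $(t,p)$ gives
\[
dx=e^{t\Sigma}(dp+\Sigma p\,dt),\qquad dT=e^{-t\Sigma}(dp-\Sigma p\,dt).
\]
Here $dp$ is tangent to $\partial\El$, and is therefore orthogonal to the normal
vector $\Sigma p$. If $H$ denotes the orthogonal reflection in the hyperplane
$(\Sigma p)^\perp$, it follows that
\[
DT(x)=e^{-t\Sigma}He^{-t\Sigma}.
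\]
In particular,
\[
\|DT(x)\|\le1,\qquad|\det DT(x)|=e^{-2t\tr\Sigma}.
\]
A line segment consists of at most one piece inside the convex set $\El$ and at
most two pieces outside it. The map $T$ lengthens none of these pieces, so it is
$1$-Lipschitz.

Next, applying $\sinh s\ge s$ to the eigenvalues of $2t\Sigma$, we get
\[
\tfrac12\bigl(\|x\|^2-\|T(x)\|^2\bigr)=p'\sinh(2t\Sigma)\,p
\ge2t\,p'\Sigma p=2tR^2\ge2t\tr\Sigma .
\]
Equivalently,
\[
e^{-\|x\|^2/2}\le e^{-\|T(x)\|^2/2}\,|\det DT(x)|\qquad\text{for }x\notin\El .
\]
Integrate this over $(T^{-1}A)\setminus\El$ and change variables, to obtain
$\gamma((T^{-1}A)\setminus\El)\le\gamma(A)$. Since $(T^{-1}A)\cap\El=A$, both
inequalities of the lemma follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rot}]
Put $X_\theta=X\sin\theta+Y\cos\theta$. For each $\theta$, the vectors $X_\theta$
and $\dot X_\theta=X\cos\theta-Y\sin\theta$ are independent and standard normal.
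The function $\theta\mapsto G(X_\theta)$ is Lipschitz. By the theorems of
Rademacher and Fubini, almost surely $G$ is differentiable at $X_\theta$ for
almost every $\theta$. Since $\Ep|v'X|=\sqrt{2/\pi}\,\|v\|$ for a fixed vector
$v$,
\[
\Ep|G(X)-G(Y)|\le\int_0^{\pi/2}\Ep\bigl|\nabla G(X_\theta)'\dot X_\theta\bigr|\,d\theta
=\frac\pi2\sqrt{\frac2\pi}\;\Ep\|\nabla G(X)\| . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cheeger}]
This is the usual argument \cite{LSo}. Let $U\sim Q$, and given $U$ let
$V\sim P_U$. Let $w$ be $g$ minus a median of $g$. Then $\|w\|_2\ge\|g\|_2$, and
$z=w|w|$ has median zero. Integrating over the level sets of $z$,
\[
\Ep|z(U)-z(V)|=2\int_\RR\Phi(\{z>s\})\,ds
\ge2\phi\int_\RR\min\{Q(z>s),Q(z\le s)\}\,ds=2\phi\|w\|_2^2 .
\]
Also $|z(U)-z(V)|\le|g(U)-g(V)|\,(|w(U)|+|w(V)|)$. By the Cauchy--Schwarz
inequality, the left side above is therefore at most
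$2\|w\|_2\,(\Ep[(g(U)-g(V))^2])^{1/2}$. Hence
\[
\phi^2\|g\|_2^2\le\phi^2\|w\|_2^2\le\Ep[(g(U)-g(V))^2]
=2\bigl(\|g\|_2^2-\langle g,Pg\rangle\bigr). \qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ALPW} C. Andrieu, A. Lee, S. Power and A. Q. Wang (2024). Explicit
convergence bounds for Metropolis Markov chains: isoperimetry, spectral gaps and
profiles. \emph{Ann. Appl. Probab.} 34. arXiv:2211.08959.

\bibitem{AP} C. Andrieu and S. Power (2026). A direct approach to transferring
Poincar\'e inequalities from diffusions to Markov chains. arXiv:2612.42881.

\bibitem{AK} D. Applegate and R. Kannan (1991). Sampling and integration of near
log-concave functions. \emph{Proc. 23rd ACM STOC}, 156--163.

\bibitem{BL} D. Bakry and M. Ledoux (1996). L\'evy--Gromov's isoperimetric
inequality for an infinite dimensional diffusion generator. \emph{Invent. Math.}
123, 259--281.

\bibitem{BC} A. Belloni and V. Chernozhukov (2009). On the computational
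complexity of MCMC-based estimators in large samples. \emph{Ann. Statist.} 37,
2011--2055.

\bibitem{BV} S. G. Bobkov and B. Volzone (2024). On Gilles Pisier's approach to
Gaussian concentration, isoperimetry, and Poincar\'e-type inequalities.
\emph{Electron. J. Probab.} 29, no. 45.

\bibitem{BCHT} B. Brandolini, F. Chiacchio, A. Henrot and C. Trombetti (2012). An
optimal Poincar\'e--Wirtinger inequality in Gauss space. arXiv:1209.6469.

\bibitem{Caf} L. A. Caffarelli (2000). Monotonicity properties of optimal
transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.}
214, 547--563.

\bibitem{CP} S. Chewi and A.-A. Pooladian (2023). An entropic generalization of
Caffarelli's contraction theorem via covariance inequalities. \emph{C. R. Math.}
361.

\bibitem{CV} B. Cousins and S. Vempala (2014). A cubic algorithm for computing
Gaussian volume. \emph{Proc. 25th ACM--SIAM SODA}.

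\bibitem{Fill} J. A. Fill (1991). Eigenvalue bounds on convergence to
stationarity for nonreversible Markov chains, with an application to the
exclusion process. \emph{Ann. Appl. Probab.} 1, 62--87.

\bibitem{HS} R. Holley and D. Stroock (1987). Logarithmic Sobolev inequalities
and stochastic Ising models. \emph{J. Statist. Phys.} 46, 1159--1194.

\bibitem{KL} R. Kannan and G. Li (1996). Sampling according to the multivariate
normal density. \emph{Proc. 37th IEEE FOCS}.

\bibitem{KLS} R. Kannan, L. Lov\'asz and M. Simonovits (1995). Isoperimetric
problems for convex bodies and a localization lemma. \emph{Discrete Comput.
Geom.} 13, 541--559.

\bibitem{LSo} G. F. Lawler and A. D. Sokal (1988). Bounds on the $L^2$ spectrum
for Markov chains and Markov processes: a generalization of Cheeger's inequality.
\emph{Trans. Amer. Math. Soc.} 309, 557--580.

\bibitem{LS} L. Lov\'asz and M. Simonovits (1993). Random walks in a convex body
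and an improved volume algorithm. \emph{Random Structures Algorithms} 4,
359--412.

\bibitem{Pisier} G. Pisier (1986). Probabilistic methods in the geometry of
Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206,
167--241. Springer.

\bibitem{WYZZZ} Z. Wang, J. Yu, F. Zhang, X. Zhang and S. Zhao (2026). Sobolev
spaces in infinite dimensions. arXiv:2602.04136.

\bibitem{WZZ} Z. Wang, X. Zhang and S. Zhao (2026). Extension of Sobolev
functions on balls in infinite dimensions. arXiv:2606.06229.

\end{thebibliography}

\end{document}
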